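# Phonon Absorption Retains the Clean Gap in a Smoothly Disordered Fractional Quantum Hall Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth disorder can almost close the gap of a fractional quantum Hall liquid while leaving its phonon absorption almost unchanged. The proof covers exponentially screened interactions, is uniform in system size and makes no single mode approximation. The spectral weight below the clean gap falls exponentially, on an energy scale which vanishes with the gradient of the potential. The leading change in the absorbed power is a Doppler broadening whose coefficient is found exactly and does not depend on the interaction. The remainder is of fourth order in gradients. For Haldane's model at $\nu=1/3$ and $2/3$ no unproved assumption about the spectrum is needed.

PACS: 73.43.Lp, 73.43.Cd, 63.20.kd

A two-dimensional electron system in the fractional quantum Hall effect (FQHE) has a gap to neutral as well as to charged excitations. In the theory of Girvin, MacDonald and Platzman [1] the lowest neutral excitation is the magneto-roton, a density wave of wavevector $q^*$. Mellor et al. [2] measured its energy from the absorption of ballistic phonons. At $\nu=2/3$ two samples with transport gaps of 2.7 K and 5.5 K gave phonon gaps of 6.2 K and 6.9 K. They proposed that phonons probe the liquid locally and so are blind to large scale inhomogeneity. To our knowledge this proposal has never been derived from a many-electron Hamiltonian with controlled errors. We give such a derivation, together with the leading correction.

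Later experiments studied the mode with time-resolved phonon pulses [3] and surface acoustic waves [4]. Benedict, Hills and Mellor [5] showed, in the single mode approximation, that a clean liquid with gap $\Delta$ absorbs a power proportional to $\sqrt T e^{-\Delta/T}$ from a heater at temperature $T$. Disorder has been treated approximately for the collective mode [6] and for transport [7]. Comparisons of calculated roton energies with experiment rely on its effect being small [8].

Rigorous results on the gap are recent. A size-independent gap for Haldane's model [9] was proved in [10], and the bound was raised to $1/5$ of the pair energy in [11]. Some gap survives any potential of sufficiently small amplitude [12], but that theorem does not locate the absorption edge or reach amplitudes at which the gap collapses. For lattice systems, the idea that a local gap outlives the global one underlies Teufel's almost stationary states [13] and the lifetime bounds of Yin and Lucas [14]. Here we determine the absorption spectrum of the true ground state.

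We consider $N$ spin-polarized electrons in the lowest Landau level on a sphere with $Q\ge2$ flux quanta. We set $\hbar=k_B=l_c=1$ and measure energies in units of the interaction strength. The radius is $R=\sqrt{Q/2}$, the area is $A$ and $d(x,y)$ is the geodesic distance. The filling $\nu=N/(Q+1)$ stays away from 0 and 1. The projected field obeys $\psi(x)=\int K(x,y)\psi(y)\,dy$ and $\|\psi\|^2=\rho_0=(Q+1)/A$, where
$$K(x,y)=\{\psi(x),\psi^\dagger(y)\},\qquad |K|=\rho_0\cos^Q(d/2R)\le\rho_0e^{-d^2/4}.$$
The density is $\rho(x)=\psi^\dagger(x)\psi(x)$.

An operator is *local at $x$* if it is a polynomial of bounded degree in the fields at points $x_i$, integrated against kernels bounded by $Ce^{-c\max_i d(x,x_i)}$. The clean Hamiltonian $H_0=\int h(x)\,dx$ is rotationally invariant, and $h(x)$ is local at $x$ and conserves particle number. This includes the Coulomb interaction screened by two gates, with any layer thickness. It also includes Haldane's model, for which $h=(2Q-1)A^{-1}b^\dagger b$ and $b(x)$ removes a pair from the two innermost orbitals about $x$.

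By the gap we mean the difference between the two lowest $N$-particle eigenvalues, counted with multiplicity. The clean gap is $\Delta$. Numerically it is the magneto-roton energy, though the proofs do not use this identification.

The disorder is a twice continuously differentiable potential $V$, with
$$U=\max V-\min V\le U_0,\qquad \epsilon=\max|\nabla V|\le1,\qquad \eta=\max\|\nabla\nabla V\| .$$
We shift $V$ so that $|V|\le U_0$. The amplitude need not be small. We require only that, for some fixed $g>0$,
$$H_s=H_0+s\int V\rho\quad\text{has gap at least } g\text{ for }0\le s\le1. \tag{1}$$
The case of interest is $g\ll\Delta$.

Constants $c,C$ may depend on the interaction, the range of $\nu$, $g$, $U_0$ and the phonon coupling. They never depend on $N$, on $T$ or on the shape of $V$. Note that $\Delta\le C$: the projector $\rho(x)/\rho_0$ has variance $\nu(1-\nu)$ in the clean ground state and a bounded commutator with $H_0$.

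Let $|k\rangle$ be the eigenstates of $H_1$, let $\rho_{LM}=\int Y_{LM}\rho$ with orthonormal harmonics, and put $q_L^2=L(L+1)/R^2$. The inelastic dynamic structure factor, integrated against a function $w$, is
$$S_V[w]=\frac1A\sum_{LM}\sum_{k\ge1}|\langle k|\rho_{LM}|0\rangle|^2\,w(q_L,E_k-E_0).$$
For cold electrons the golden rule [2,5] gives the absorbed power per unit area as
$$P_V(T)=S_V[\kappa n_B],\qquad n_B=(e^{\omega/T}-1)^{-1}.$$
Here $\kappa(q,\omega)\ge0$ contains the electron-phonon coupling, the form factor and the beam profile, averaged over azimuth. We take it to be a smooth function of $(q^2,\omega)$ with compact support. We also use the local spectral measure
$$\mu_x=\sum_{k\ge1}|\langle k|\rho(x)|0\rangle|^2\,\delta_{E_k-E_0}.$$
By completeness its spatial average is the structure factor summed over all wavevectors.

Condition (1) has three consequences.

*(i) The absorption edge stays at the clean gap.* There is a constant $C_0$ such that, for every $x$ and $0<\delta\le\Delta$,
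$$\mu_x\big((0,\Delta-\delta]\big)\le Ce^{-\delta/E_\epsilon},\qquad E_\epsilon=C_0\,\epsilon^{1/4}. \tag{2}$$

*(ii) The leading correction is universal.* For $2E_\epsilon\le T\le\Delta$,
$$P_V(T)=P_0(T)+\frac{\lambda_R}{4}\,\overline{|\nabla V|^2}\;S_0\!\left[q^2\partial_\omega^2(\kappa n_B)\right]+\mathcal E, \tag{3}$$
$$|\mathcal E|\le C\left(\epsilon^2T^{-8}+\eta T^{-5}\right)^2e^{-\Delta/T}.$$
The bar denotes a spatial average, and $\lambda_R=(1+R^{-2})^{-2}$ tends to 1 in a large system.

*(iii) Charge transfer feels the full amplitude.* Let $\epsilon$ be small and $U\ge\sqrt\epsilon$. Moving an electron from the maximum of $V$ to its minimum gives a state of mean excitation energy
$$E_t-U+O(\epsilon), \tag{4}$$
where $E_t$ is a bounded quantity determined by the clean liquid.

We shall use (4) to show that the gap really does fall to $g$ within the range covered by (2) and (3). All three results follow from one estimate, Eq. (9) below, which says that each order of perturbation theory costs a gradient of $V$.

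We begin with two locality bounds, obtained by established methods [15–17]. Add point perturbations to $H_s$,
$$H(z)=H_s+\sum_{j=1}^n z_j\rho(y_j),\qquad |z|\equiv\sum_j|z_j|\le r_0=\frac{\min(g,1)}{4\rho_0}.$$
For real $z$ the gap is at least $g/2$. No constant below depends on $n$, $s$ or the $y_j$.

Let $Y$ be local at $y$ and even in the fields. Put $\phi(t)=\sup_x e^{cd(x,y)}\|[\psi^\#(x,t),Y]\|$, where the supremum includes both $\psi$ and $\psi^\dagger$. The commutator $[\psi(x),H(z)]$ is an operator local at $x$ plus $\sum_jz_jK(x,y_j)\psi(y_j)$. The fields are bounded, so for small $c$ the equation of motion and the Leibniz rule give $\phi(t)\le C+C|\int_0^t\phi|$. Gronwall's inequality then gives, for $X$ local at $x$ and some $v\ge1$,
$$\|[X(t),Y]\|\le Ce^{-c(d(x,y)-v|t|)}. \tag{5}$$

Next let $Y$ be local, let $\|O\|\le C$, and let both conserve particle number. Suppose that $\|[Y(t),O]\|\le Ce^{-c(D-v|t|)}$ with $D\ge1$. With $\Lambda=(H-E_0)^{-1}(1-|0\rangle\langle0|)$ we have
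$$|\langle YO\rangle-\langle Y\rangle\langle O\rangle|+|\langle Y\Lambda O\rangle+\langle O\Lambda Y\rangle|\le Ce^{-cD}. \tag{6}$$
The bound on the first term is the exponential clustering theorem [16], whose inputs are the gap and the commutator bound.

For the second term write $\langle[Y(t),O]\rangle=\int e^{-i\omega t}d\sigma(\omega)$. The measure $\sigma$ has bounded total variation and is supported on $|\omega|\ge g/2$. The quantity to be bounded is $\int\omega^{-1}d\sigma$. With error $Ce^{-Dg^2/4}$ we may replace $\omega^{-1}$ by
$$\frac{1-e^{-D\omega^2}}{\omega}=\frac i2\int \mathrm{sgn}(t)\,\mathrm{erfc}\!\left(\frac{|t|}{2\sqrt D}\right)e^{-i\omega t}\,dt .$$
The commutator is exponentially small in $D$ for $|t|<D/2v$. The remaining integral is exponentially small because $\mathrm{erfc}(u)\le e^{-u^2}$. This proves (6).

We apply these bounds to two kinds of function $G$. One is $\langle X\rangle$, with $X$ local at $x$ and number conserving, for which we set $\ell=1$. The other is
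$$G=\langle\rho(x,t)\rho(x')\rangle-\langle\rho(x)\rangle\langle\rho(x')\rangle,\qquad \ell=1+|t|+d(x,x').$$
First order perturbation theory gives
$$\partial_{z_1}\langle O\rangle=\langle\partial_{z_1}O\rangle-\langle\rho(y_1)\Lambda O\rangle-\langle O\Lambda\rho(y_1)\rangle,$$
$$\partial_{z_1}\rho(x,t)=i\int_0^t[\rho(y_1,t'),\rho(x,t)]\,dt'.$$
Use (5) and (6) with $D=d(x,y_1)-v\ell$, or plain norm bounds if $D<1$. For real $z$ this gives
$$|\partial_{z_1}G|\le C\ell\,e^{-c(d(x,y_1)-v\ell)_+}, \tag{7}$$
where $u_+=\max(u,0)$.

Higher derivatives follow from analyticity. Take $z$ complex with $|z|\le r=r_0/\ell$. Integrating the resolvent around a circle of radius $g/2$ about the ground energy of $H_s$ gives a rank one projector of norm at most 2. Also $\|e^{\pm itH(z)}\|\le e^{1/4}$. Writing expectations as traces against this projector extends $G$ holomorphically, with $|G|\le C$. Hence $|\partial_{z_1}G|\le C\ell$ for $|z|\le r/2$.

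If $|z|\le r/8$, the function $\zeta\mapsto\partial_{z_1}G(\mathrm{Re}\,z+\zeta\,\mathrm{Im}\,z)$ obeys this last bound for $|\zeta|\le3$, and obeys (7) for real $\zeta$. The two-constants theorem in the upper half disc therefore extends (7) to $\zeta=i$, with $c$ reduced by a numerical factor.

Let $\chi_n(y_1,\dots,y_n)=\partial_{z_1}\cdots\partial_{z_n}G|_{z=0}$. From now on $D=\max_jd(x,y_j)$. By symmetry we may take $y_1$ to be the farthest point. Cauchy's estimate in the other variables, on circles of radius $r/8n$, gives
$$|\chi_n|\le(Cn\ell)^n\,e^{-c(D-v\ell)_+}. \tag{8}$$

Charge conservation now removes the amplitude of $V$. Since $\int\rho=N$, a constant potential has no effect on $G$, at any $s$. Thus $\int\chi_n\,dy_j=0$ and
$$\partial_s^nG=\int\chi_n\prod_{j=1}^n\,[V(y_j)-V(x)]\,dy_j .$$
The product is at most $(\epsilon D)^n$, and the region $D\le u$ has volume at most $(\pi u^2)^n$. It follows that
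$$|\partial_s^nG|\le(\pi Cn\ell\epsilon)^n\int_0^\infty ce^{-cu}(v\ell+u)^{3n}\,du .$$
Using $n^n\le e^nn!$ we obtain, for all $n\ge1$ and $0\le s\le1$,
$$\frac{|\partial_s^nG|}{n!}\le\left[C\epsilon(\ell+n)^4\right]^n. \tag{9}$$

To prove (i), take $x'=x$, so that $G=\int e^{-i\omega t}d\mu_x$. Let $f$ be the indicator of $[\Delta-9\delta/4,\Delta-3\delta/4]$ convolved with $m=4n+2$ normalized boxes of half-width $\delta/4m$. Then $f\ge0$, $f=1$ on $[\Delta-2\delta,\Delta-\delta]$, and $f=0$ above $\Delta-\delta/2$. Writing $f=\int\hat f(t)e^{-i\omega t}dt$, we have
$$|\hat f(t)|\le\delta\min\{1,(4m/\delta|t|)^m\},\qquad \int|\hat f|\,(1+|t|+n)^{4n}dt\le(Cn/\delta)^{4n}.$$

Let $F(s)=\int f\,d\mu_x$, evaluated for $H_s$. In a finite system the gap is continuous in $s$, so $F$ vanishes on an interval around $s=0$. That interval may shrink as $N$ grows, but it forces every Taylor coefficient at $s=0$ to vanish. Only the Taylor remainder is left, and (9) bounds it uniformly in $N$:
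$$F(1)\le(C_1\epsilon n^4/\delta^4)^n .$$
Put $E_\epsilon=(eC_1\epsilon)^{1/4}$. For $\delta\ge E_\epsilon$ the choice $n=\lfloor\delta/E_\epsilon\rfloor$ gives $F(1)\le e^{1-\delta/E_\epsilon}$. Summing over the windows belonging to $\delta,2\delta,4\delta,\dots\le\Delta$ proves (2). For $\delta<E_\epsilon$, Eq. (2) holds because the total weight is at most $\rho_0^2$.

To prove (ii), first consider a smooth weight $w$ which is even in $q$, vanishes outside a fixed range of $q$, and satisfies
$$\int|\partial_q^j\partial_\omega^kw|\,d\omega\le C_{jk}T^{1-k}\quad\text{for all }j,k. \tag{10}$$
Write $w=\int\hat w(q,t)e^{-i\omega t}dt$, and let $J_t(x,x')$ be the kernel of $\hat w(\sqrt{-\nabla^2},t)$. Then
$$S_{sV}[w]=\frac1A\int dx\,dx'\,dt\;J_tG,\qquad |J_t|\le \frac{C_kT}{(1+T|t|)^{k}(1+d(x,x'))^{k}} \tag{11}$$
for every $k$.

The decay in $t$ follows from (10). The decay in $d$ follows from finite propagation speed [18]. Indeed, expand $\hat w$ in the functions $\cos(uq)$. Those with $|u|<d$ do not contribute to the kernel, so for $d\ge1$ we may remove $|u|<d/2$ with a smooth cutoff. What remains, or $\hat w$ itself if $d<1$, is bounded by the right side of (11) times $(1+q)^{-3}$. Finally $\sum_L(2L+1)(1+q_L)^{-3}\le CA$.

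We expand (11) to third order in $s$. Each power of $\ell$ costs a factor $T^{-1}$ on integration, so by (9) the remainder is at most $C\epsilon^4T^{-16}$. The coefficients involve the kernels $\Gamma_n^x=\int dx'dt\,J_t\chi_n$ at $s=0$. These are covariant under rotations, because the clean ground state is unique. By (8), for fixed $n$ and $p$,
$$\int|\Gamma_n^x|\,D^p\,dy_1\cdots dy_n\le CT^{-3n-p}. \tag{12}$$

The first order term vanishes, because $\int\Gamma_1^x(y)\,dx$ is independent of $y$ and has zero integral.

For the third order term, split $V(y)-V(x)$ into parts odd and even under a half turn about $x$. Both are bounded by $\epsilon d$, and the even part is also bounded by $\eta d^2/2$. The term with three odd factors vanishes by symmetry. By (12) the others contribute at most $C\epsilon^2\eta T^{-13}$.

At second order, $\Gamma(y,y')=\int\Gamma_2^x\,dx$ depends only on $d(y,y')$. It satisfies $\int\Gamma\,dy'=0$ and, by (12), $\int|\Gamma|d^4\,dy'\le CT^{-10}$. In spherical harmonics,
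$$\partial_s^2S_{sV}[w]\big|_{s=0}=\frac1A\sum_{jm}\gamma_j|V_{jm}|^2,\qquad \gamma_j=\int\Gamma\,\mathsf P_j(\cos(d/R))\,dy',$$
where $\mathsf P_j$ is a Legendre polynomial. We have $\mathsf P_j'(1)=j(j+1)/2$ and $|\mathsf P_j''|\le j^2(j+1)^2/8$ on $[-1,1]$. Taylor's theorem therefore gives $|\gamma_j-\tfrac12j(j+1)\gamma_1|\le Cq_j^4T^{-10}$, and so
$$\partial_s^2S_{sV}[w]\big|_{s=0}=\tfrac12R^2\gamma_1\,\overline{|\nabla V|^2}+O(\eta^2T^{-10}).$$

Symmetry fixes $\gamma_1$. The Cartesian coordinate $V=y_3$ is a pure $j=1$ potential with $\overline{|\nabla V|^2}=2/3$. Its projection is $\pm RL_3/(R^2+1)$, where $L_3$ is the total angular momentum about that axis. This commutes with $H_0$. For small $s$ it leaves the ground state unchanged and shifts the spectrum of $\rho_{LM}|0\rangle$ rigidly by $\pm sRM/(R^2+1)$. The clean weights do not depend on $M$, and the mean of $M^2$ is $R^2q_L^2/3$. Hence $R^2\gamma_1=\lambda_RS_0[q^2\partial_\omega^2w]$. Collecting terms,
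$$S_V[w]=S_0[w]+\frac{\lambda_R}4\overline{|\nabla V|^2}\,S_0[q^2\partial_\omega^2w]+O\!\left((\epsilon^2T^{-8}+\eta T^{-5})^2\right). \tag{13}$$

It remains to treat the black body spectrum, which gives very large weight to low frequencies. Let $\Theta(u)$ rise smoothly from 0 at $u=-1/2$ to 1 at $u=-1/4$. For $T\le\Delta$ the function $w=e^{\Delta/T}\Theta((\omega-\Delta)/T)\,\kappa n_B$ satisfies (10). The cutoff does not affect either clean term in (13).

The omitted power comes from $g\le\omega\le\Delta-T/4$, where $n_B\le Ce^{-\omega/T}$. Integrating by parts with (2), and using $T\ge2E_\epsilon$, we bound it by
$$Ce^{-\Delta/T}\left(e^{-T/4E_\epsilon}+\int_{T/4}^\infty e^{-\delta/2E_\epsilon}\frac{d\delta}{T}\right)\le Ce^{-\Delta/T}e^{-T/8E_\epsilon}.$$
The last exponential is at most $C(E_\epsilon/T)^{16}$, which is $O(\epsilon^4T^{-16})$. This proves (3).

To prove (iii), let $x_1$ and $x_2$ be a maximum and a minimum of $V$. They are at least $U/\epsilon\ge\epsilon^{-1/2}$ apart. Put $a_i=\psi(x_i)/\sqrt{\rho_0}$ and $B=a_2^\dagger a_1$. Up to terms exponentially small in the separation,
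$$B^\dagger B=(a_1^\dagger a_1)(a_2a_2^\dagger),$$
$$B^\dagger[H_1,B]=(a_1^\dagger a_1)(a_2[H_1,a_2^\dagger])+(a_2a_2^\dagger)(a_1^\dagger[H_1,a_1]).$$
The reproducing property of $K$ gives $[H_1,a_i^\dagger]=[H_0,a_i^\dagger]+V(x_i)a_i^\dagger+O(\epsilon)$ in norm. The expectations factorize by (6). By (9) with $n=1$, each local expectation differs from its clean value by $O(\epsilon)$. The ratio $\langle B^\dagger[H_1,B]\rangle/\langle B^\dagger B\rangle$ is therefore (4), with
$$E_t=\frac{\langle a[H_0,a^\dagger]\rangle_0}{1-\nu}+\frac{\langle a^\dagger[H_0,a]\rangle_0}{\nu}.$$

One might suspect that (1) admits only disorder too weak to affect any gap. Equation (4) rules this out. Assume only that the clean gap satisfies $\Delta\ge\Delta_0>0$. Fix any positive $g<\Delta_0$, and take $U_0=1+\sup_N|E_t|$. Let $W$ be any profile of unit amplitude with $|\nabla W|\le1/\xi$ and $\|\nabla\nabla W\|\le1/\xi^2$, and set $V=UW$.

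If the gap stayed above $g$ up to $U=U_0$, then (4) would give a negative excitation energy once $\xi$ exceeded a size-independent threshold. That is impossible. The gap therefore first reaches $g$ at some $U_*\le U_0$, and (1) holds for every $U\le U_*$ by the definition of $U_*$.

*At $U=U_*$ the true gap equals $g$, which may be as small as we please. Nevertheless, at fixed $T$ the absorbed power differs from its clean value by $O(\xi^{-2})$, and (3) gives this difference to within $O(\xi^{-4})$.*

For Haldane's model at $Q=3(N-1)$ the required input is a theorem: for all large $N$ the Laughlin state is the unique ground state, and the gap is at least $1/25$ [10], indeed at least $1/5$ [11]. Particle-hole conjugation changes a rotationally invariant pair interaction only by a constant at fixed $N$, so the same holds at $\nu=2/3$. Table I summarizes the results.

The correction in (3) has a simple meaning. A neutral excitation in a Landau level carries a dipole moment proportional to its wavevector [19]. Its energy is therefore shifted by $\mathbf q\cdot\mathbf v$, where $\mathbf v$ is the local drift velocity and $|\mathbf v|=|\nabla V|$. Half the mean square shift is $q^2\overline{|\nabla V|^2}/4$. Equation (13) shows that this Doppler effect is the whole of the second order correction, for continua as well as for sharp modes.

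To estimate its size, suppose as in [5] that the clean absorption is dominated by a roton minimum within the beam. For $T\ll\Delta$ the Doppler term then lowers the Arrhenius slope to
$$\Delta_\phi\simeq\Delta-\frac{q^{*2}l_c^4\,\overline{|\nabla V|^2}}{2T}.$$
Take a sinusoid with wavevector $(80\ \mathrm{nm})^{-1}$, set by the spacer of the lower mobility sample of [2]. An amplitude $U=8.4$ K lowers the energy of a separated pair of charges $\pm e/3$ by 2.8 K, the observed difference in transport gaps. With $l_c=8.4$ nm, $q^*l_c=1.3$ and $T=2$ K, it lowers $\Delta_\phi$ by only about 0.04 K. This is an illustration. We have not evaluated the constants in (2) and (3), so we cannot certify that those samples lie in the asymptotic range.

The proofs have other limits. They do not cover the unscreened Coulomb interaction or Landau level mixing. They stop where the gap closes, beyond which compressible regions are expected to add a power law absorption [5]. They concern the absorbed power and the spectral gap, and do not calculate the resistance. The exponent $1/4$ is probably not optimal.

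In conclusion, phonon absorption in a smoothly disordered FQHE liquid is that of the clean liquid, up to a universal Doppler broadening and a controlled remainder. This holds even when the disorder has reduced the true gap to an arbitrarily small fixed value. It establishes the interpretation proposed in [2] for short range interactions and supplies its leading correction.

[1] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[2] C. J. Mellor et al., Phys. Rev. Lett. **74**, 2339 (1995).

[3] U. Zeitler et al., Phys. Rev. Lett. **82**, 5333 (1999).

[4] I. V. Kukushkin et al., Science **324**, 1044 (2009).

[5] K. A. Benedict, R. K. Hills and C. J. Mellor, arXiv:cond-mat/9907485.

[6] A. H. MacDonald, K. L. Liu, S. M. Girvin and P. M. Platzman, Phys. Rev. B **33**, 4014 (1986).

[7] N. d'Ambrumenil, B. I. Halperin and R. H. Morf, Phys. Rev. Lett. **106**, 126804 (2011).

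[8] V. W. Scarola, K. Park and J. K. Jain, arXiv:cond-mat/9910491.

[9] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[10] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (2026).

[11] Q. Gao, arXiv:2610.12700, Corollary 1.2. For further bounds see M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[12] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, preprint, github.com/openai/math (2026).

[13] S. Teufel, Commun. Math. Phys. **373**, 621 (2020).

[14] C. Yin and A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, Ann. Henri Poincaré **21**, 3609 (2020). Propagation bounds on the sphere also appear in [12].

[16] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, ibid. **265**, 119 (2006).

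[17] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012); S. Bachmann, Z. Du, M. Fraas and T. Wessel, arXiv:2508.15913.

[18] J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. **17**, 15 (1982).

[19] C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984); **31**, 3635 (1985).

**Table I.** Effect of a potential of amplitude $U\le U_*$ varying on a large length $\xi$.

| Quantity | Effect of disorder |
|---|---|
| Mean electron transfer energy, for $U\ge\sqrt\epsilon$ | Lowered by $U+O(\xi^{-1})$ |
| Many-body gap | Falls to $g$ at $U=U_*$ |
| Spectral weight more than $\delta$ below $\Delta$ | At most $C\exp(-c\,\delta\,\xi^{1/4})$ |
| Absorbed power at fixed $T$ | Doppler term $O(\xi^{-2})$, remainder $O(\xi^{-4})$ |
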